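# A short proof of nonuniqueness for the stochastic transport equation with deterministic drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modena and Schenke proved by convex integration that the transport equation with Brownian transport noise and a deterministic divergence-free drift in $C_tW^{\theta,\tilde p}$ can have several adapted $C_tL^p$ solutions, up to a stopping time, if $1/p+1/\tilde p>1+\theta/d$ and $d/\tilde p>1+\theta$. We give a short, self-contained proof in the full range of exponents. The drift is an explicit series, and the solution comes from a linear iteration in which no estimate needs to be uniform in the noise. The proof also gives more: the solution exists on the whole time interval and is almost surely nonzero at every positive time.

## 1. Introduction

Let $d\ge2$ and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Let $B$ be a $d$-dimensional Brownian motion on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ with a normal filtration. For a deterministic divergence-free field $u$, consider

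$$
d\rho+u\cdot\nabla\rho\,dt+\nabla\rho\circ dB=0,\qquad \rho(0)=0. \tag{1}
$$

We write $\langle f,g\rangle=\int_{\mathbb T^d}f\cdot g$, $C_tX=C([0,1];X)$, and

$$
\|f\|_q=\sup_{0\le t\le1}\|f(t)\|_{L^q(\mathbb T^d)}.
$$

As in [MS], the norm of $W^{\theta,q}$ is $\|(1-\Delta)^{\theta/2}f\|_{L^q}$.

Let $\tau\le 1$ be a stopping time. A *solution on $[0,\tau]$* is an adapted process with $\rho\in C([0,\tau];L^p)$ and $\rho u\in C([0,\tau];L^1)$ almost surely, such that for each $\phi\in C^\infty(\mathbb T^d)$, almost surely for all $t\le\tau$,

$$
\langle\rho(t),\phi\rangle=\int_0^t\langle\rho u,\nabla\phi\rangle\,ds+\sum_{j=1}^d\int_0^t\langle\rho,\partial_j\phi\rangle\,dB^j+\frac12\int_0^t\langle\rho,\Delta\phi\rangle\,ds. \tag{2}
$$

This is the weak formulation in [MS, Definition 1.2]. The progressive measurability and semimartingale properties required there follow from continuity, adaptedness and (2). The sign of the noise in (1) is immaterial, since $-B$ is also a Brownian motion.

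Throughout, $p\in[1,\infty)$, $\tilde p\in(1,\infty)$ and $\theta\in[0,1]$ satisfy

$$
\frac1p+\frac1{\tilde p}>1+\frac\theta d,\qquad \frac d{\tilde p}>1+\theta. \tag{3}
$$

**Theorem A** (Modena and Schenke [MS, Theorem 1.3]). *For every $\mathfrak p\in[0,1)$ there are a stopping time $\tau\le1$ with $\mathbb P(\tau=1)>\mathfrak p$, a deterministic divergence-free $u\in C_tW^{\theta,\tilde p}$, and two solutions $\rho_1,\rho_2$ of (1) on $[0,\tau]$ that differ on $\{\tau=1\}$ and satisfy*

$$
\rho_i\in L^\infty\big(\Omega;C([0,\tau];L^p)\big),\qquad \rho_iu\in L^\infty\big(\Omega;C([0,\tau];L^1)\big).
$$

We prove the following stronger statement.

**Theorem B.** *The deterministic field $u$ defined in (7) is divergence-free and belongs to $C_tW^{\theta,\tilde p}$. For this field, (1) has a solution $\rho$ on all of $[0,1]$ such that, almost surely, $\rho(t)\ne0$ for every $t\in(0,1]$.*

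*Theorem B implies Theorem A.* The process $N(t)=\|\rho(t)\|_{L^p}+\|\rho(t)u(t)\|_{L^1}$ is continuous and adapted, and $N(0)=0$. Choose $M>0$ with $\mathbb P(\max_{[0,1]}N<M)>\mathfrak p$, and put

$$
\tau=\inf\{t:N(t)\ge M\}\wedge1.
$$

Then $\mathbb P(\tau=1)>\mathfrak p$, and $N\le M$ on $[0,\tau]$. Take $\rho_1=0$ and $\rho_2=\rho$. ∎

### Previous work

Flandoli, Gubinelli and Priola [FGP] showed that the noise in (1) restores uniqueness for Hölder drifts. Beck, Flandoli, Gubinelli and Maurelli [BFGM] proved uniqueness of suitably integrable solutions under the Ladyzhenskaya–Prodi–Serrin condition, which covers $u\in L^\infty_tL^q_x$ with $q>d$.

Without noise, nonuniqueness for divergence-free Sobolev drifts is due to Modena and Székelyhidi [MSz]. The range of exponents was enlarged by Modena and Sattig [MSa] and by Bruè, Colombo and Kumar [BCK].

With transport noise, Koley and Yamazaki [KY] obtained nonuniqueness for a random drift. Lü and Röckner [LR] proved nonuniqueness in law for SDEs with divergence-free drifts in $C_tL^{d-}$, by way of the Fokker–Planck equation. Hess-Childs and Rowan [HR] proved pathwise nonuniqueness for SDEs with drifts of negative Hölder regularity. These results do not contain Theorem A, and the only previous proof of it that we know is the original one.

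### What is new

The main contribution is the proof, which rests on three simplifications.

1. **The drift is fixed in advance.** It is a lacunary sum of small balls moving very fast. Only the density is iterated, as in the proof of the open mapping theorem.
2. **The Brownian displacement fits inside the balls.** Each term of the drift is constant on its balls. A density bump that follows a ball along a time-averaged Brownian path therefore sees exactly the intended velocity from that term. A single estimate, Lemma 1, controls the noise and all interactions between scales.
3. **Nothing is estimated uniformly in $\omega$.** We prove only that the errors tend to zero for each path. The Borel–Cantelli lemma does the rest, and the stopping time is introduced afterwards, as above.

| | [MS] | This paper |
|---|---|---|
| Drift | built during the iteration | explicit series |
| Families of building blocks | 5 | 2 |
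| Parameters chosen at each step | 7 | 2 ($\varepsilon$ small, then $n$ large) |
| Error terms at each step | 13 | 4 |
| Higher-order antidivergence, commutator estimate | used | not used |
| Time interval | up to a stopping time | $[0,1]$ |

The extension beyond the stopping time was left open in [MS, §1.4]. On the whole interval our solution can be taken to have finite moments of every order (Section 5). We do not claim an $L^\infty(\Omega)$ bound there.

Several ideas are borrowed. The defect equation and the decoupling of slow and fast variables come from [MSz], and travelling concentrated blobs from [MSa]. Divergence-free blobs that are constant on the support of the density appear in Bruè, Colombo and De Lellis [BCD, §4]; see also Kumar [K]. The Brownian change of frame is standard; see [BFGM]. From [MS] we take the ideas of putting the whole defect into the density and of shifting the density along a causally smoothed Brownian path. Stopping times were avoided in another stochastic convex integration scheme, through moment estimates, by Chen, Dong and Zhu [CDZ]. We use no result from any of these papers.

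### Two standard facts

First, the gradient $G$ of the Green function of $\Delta$ on $\mathbb T^d$ is integrable, since its only singularity is of order $|x|^{1-d}$. It satisfies

$$
\operatorname{div}(G*f)=f-\int_{\mathbb T^d}f,\qquad \|G*f\|_{L^1}\le\|G\|_{L^1}\|f\|_{L^1}. \tag{4}
$$

Second, for smooth $f$ and $0<r\le1$,

$$
\|f\|_{W^{\theta,q}}\le Cr^{-\theta}\big(\|f\|_{L^q}+r^2\|\Delta f\|_{L^q}\big). \tag{5}
$$

This is trivial for $\theta=0$. For $0<\theta\le1$, put $A=1-\Delta$. Checking on Fourier modes gives $A^{\theta/2}f=c_\theta\int_0^\infty(f-e^{-sA}f)\,s^{-1-\theta/2}\,ds$. Since $e^{-sA}$ is a contraction on $L^q$, we have $\|f-e^{-sA}f\|_{L^q}\le\min\{s\|Af\|_{L^q},\,2\|f\|_{L^q}\}$. Splitting the integral at $s=r^2$ gives (5).

## 2. The drift

Condition (3) says exactly that we can fix a number $\gamma$ with

$$
\max\Big\{1,\ d-\frac dp\Big\}<\gamma<\frac d{\tilde p}-\theta. \tag{6}
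$$

In particular $\gamma<d$.

We shall move balls of radius $r$ at speed $v=r^{-\gamma}$. The upper bound in (6) makes their velocity field small in $W^{\theta,\tilde p}$. The bound $\gamma>d-d/p$ makes a load of mass $1/v$ small in $L^p$, although it carries a flux of order one. The bound $\gamma>1$ means that a ball crosses its own radius in time $r/v\ll r^2$, during which the Brownian motion moves much less than $r$.

Fix $\chi\in C_c^\infty(\{|x|<3\})$ with $\chi=1$ on $\{|x|\le2\}$. For each $j\in\{1,\dots,d\}$ choose an index $l\ne j$ and put

$$
V_j=\partial_l(x_l\chi)\,e_j-\partial_j(x_l\chi)\,e_l.
$$

This field is divergence-free, is supported in $\{|x|<3\}$, and equals $e_j$ on $\{|x|\le2\}$.

For integers $n>d$ define radii, speeds and moving lattices by

$$
r_n=2^{-n^2},\qquad v_n=r_n^{-\gamma},\qquad \Lambda_{n,j}(t)=\frac1n\mathbb Z^d+\Big(v_nt+\frac j{dn}\Big)e_j.
$$

The drift is

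$$
u=\sum_{n>d}w_n,\qquad w_n(t,x)=v_n\sum_{j=1}^d\ \sum_{z\in\Lambda_{n,j}(t)}V_j\Big(\frac{x-z}{r_n}\Big). \tag{7}
$$

Each $w_n$ is smooth, $\mathbb Z^d$-periodic and divergence-free.

For fixed $n$ and $t$, the summands of $w_n$ have disjoint supports. Indeed, the coordinates of a point of $\Lambda_{n,j}(t)$ add up to $v_nt+j/(dn)$ modulo $1/n$. For points of different lattices these sums differ by at least $1/(dn)$. Hence any two centres are at distance at least $d^{-3/2}n^{-1}>n^{-5/2}>6r_n$. It follows that

$$
w_n(t,x)=v_ne_j\qquad\text{if }\operatorname{dist}(x,\Lambda_{n,j}(t))\le2r_n. \tag{8}
$$

There are $dn^d$ centres in the torus, so scaling gives

$$
\|w_n\|_q+r_n^2\|\Delta w_n\|_q\le Cv_n(nr_n)^{d/q},\qquad 1\le q\le\infty. \tag{9}
$$

By (5) and (9),

$$
\sup_t\|w_n(t)\|_{W^{\theta,\tilde p}}\le Cn^d\,r_n^{\,d/\tilde p-\theta-\gamma},
$$

which is summable by (6). Thus $u\in C_tW^{\theta,\tilde p}\subset C_tL^1$ and $\operatorname{div}u=0$.

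## 3. A small density can carry a prescribed flux

This section is deterministic. Fix $\alpha$ with $\frac1{1+\gamma}<\alpha<\frac12$, which is possible because $\gamma>1$. Let $b:[0,1]\to\mathbb R^d$ be an $\alpha$-Hölder path with $b(0)=0$, extended by zero to $t<0$. Put

$$
U(t,x)=u(t,x+b(t)),\qquad Lf=\partial_tf+\operatorname{div}(fU).
$$

Then $U\in C_tL^1$ and $\operatorname{div}U=0$. We apply $L$ only to functions in $C^1([0,1]\times\mathbb T^d)$, and identities involving $L$ hold in $\mathcal D'(\mathbb T^d)$ for every $t$. All limits are taken as $n\to\infty$ and are uniform in $t$. Constants and rates may depend on $b$ and on the field $a$ introduced below.

Average the path over the crossing time $h_n=r_n/v_n=r_n^{1+\gamma}$:

$$
b_n(t)=\frac1{h_n}\int_{t-h_n}^tb(s)\,ds,\qquad \dot b_n(t)=\frac{b(t)-b(t-h_n)}{h_n}.
$$

Since $h_n^\alpha=o(r_n)$, we have

$$
|b_n-b|=o(r_n),\qquad |\dot b_n|=o(v_n). \tag{10}
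$$

Fix $\varphi\in C_c^\infty(\{|x|<1\})$ with $\varphi\ge0$ and $\int\varphi=1$. Suppressing the index $n$ on the left, define

$$
\Phi_j(t,x)=(nr_n)^{-d}\sum_{z\in\Lambda_{n,j}(t)}\varphi\Big(\frac{x+b_n(t)-z}{r_n}\Big),\qquad c_j(t)=v_ne_j-\dot b_n(t).
$$

Directly from the definition,

$$
0\le\Phi_j\le Cr_n^{-d},\qquad \int_{\mathbb T^d}\Phi_j=1,\qquad \partial_t\Phi_j+c_j\cdot\nabla\Phi_j=0. \tag{11}
$$

The functions $\Phi_j(t)$ and $1$ give the same mass to each cell of the grid $\frac1n\mathbb Z^d$. Hence, for every Lipschitz function $\zeta$ on $\mathbb T^d$,

$$
\Big|\int_{\mathbb T^d}\zeta\,(\Phi_j(t)-1)\Big|\le\frac{\sqrt d}{n}\operatorname{Lip}(\zeta). \tag{12}
$$

By (11), the bumps $\Phi_j$ move with velocity $c_j$. The next lemma says that this is essentially the velocity $U$ prescribes for them.

**Lemma 1.** $\ \|(U-c_j)\Phi_j\|_1=o(v_n)$.

*Proof.* For large $n$ we have $|b_n-b|\le r_n$. If $\Phi_j(t,x)\ne0$, then $x+b(t)$ lies within $2r_n$ of $\Lambda_{n,j}(t)$, so $w_n(t,x+b(t))=v_ne_j$ by (8). Therefore

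$$
(U-c_j)\Phi_j=\Big(\dot b_n+\sum_{m\ne n}w_m(t,x+b(t))\Big)\Phi_j.
$$

Use (10) for the first term, $\|w_m\|_\infty\|\Phi_j\|_1$ for $m<n$, and $\|w_m\|_1\|\Phi_j\|_\infty$ for $m>n$. By (9) and (11),

$$
\frac{\|(U-c_j)\Phi_j\|_1}{v_n}\le o(1)+C\sum_{m<n}\Big(\frac{r_n}{r_m}\Big)^{\gamma}+C\sum_{m>n}m^d\Big(\frac{r_m}{r_n}\Big)^{d-\gamma}.
$$

Since $|m^2-n^2|\ge\max\{m,n\}$ for $m\neq n$, the two sums are at most $n2^{-\gamma n}$ and $\sum_{m>n}m^d2^{-(d-\gamma)m}$. Both tend to zero because $0<\gamma<d$. ∎

**Proposition 2.** *Let $a\in C^\infty([0,1]\times\mathbb T^d;\mathbb R^d)$ satisfy $a(0)=\partial_ta(0)=0$. There are functions $\psi_n\in C^1([0,1]\times\mathbb T^d)$ and fields $E_n\in C_tL^1$, vanishing at $t=0$, such that*

$$
L\psi_n=\operatorname{div}(a+E_n)
$$

*and the following hold.*

*(i) $\|E_n\|_1\to0$, $\ \|\psi_n\|_p\to0$, and $\limsup_n\|\psi_nU\|_1\le d\|a\|_1$.*

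*(ii) For each $t$, the function $\psi_n(t)$ is constant outside a set of measure at most $d(2nr_n)^d$.*

*(iii) For fixed $n$ and $t$, the pair $(\psi_n(t),E_n(t))\in C^0\times L^1$ is a continuous function of $(b|_{[0,t]},a(t),\partial_ta(t))\in C^0\times C^1\times C^0$.*

*Proof.* Put

$$
\vartheta=\frac1{v_n}\sum_{j=1}^da_j\Phi_j,\qquad \psi_n=\vartheta-\int_{\mathbb T^d}\vartheta.
$$

Since $c_j$ does not depend on $x$, the last identity in (11) gives

$$
L(a_j\Phi_j)=(\partial_ta_j+c_j\cdot\nabla a_j)\Phi_j+\operatorname{div}\big(a_j(U-c_j)\Phi_j\big).
$$

Divide by $v_n$, sum over $j$, and recall that $c_j=v_ne_j-\dot b_n$. We obtain

$$
L\vartheta=\operatorname{div}a+f+g+\operatorname{div}F, \tag{13}
$$

where

$$
f=\sum_j(\partial_ja_j)(\Phi_j-1),\qquad
g=\frac1{v_n}\sum_j(\partial_ta_j-\dot b_n\cdot\nabla a_j)\Phi_j,\qquad
F=\frac1{v_n}\sum_ja_j(U-c_j)\Phi_j.
$$

Integrating (13) over $\mathbb T^d$ and using $\operatorname{div}U=0$, we find $L\big(\int\vartheta\big)=\frac d{dt}\int\vartheta=\int(f+g)$. By (4), the required equation therefore holds with

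$$
E_n=G*f+G*g+F.
$$

These formulas show the stated regularity, the vanishing at $t=0$, and (iii). Property (ii) holds because $\vartheta(t)$ is supported in $dn^d$ balls of radius $r_n$. It remains to prove (i).

*The error.* We have $\|F\|_1\to0$ by Lemma 1, and $\|G*g\|_1\le C\|g\|_1\to0$ by (10) and (11). Next, $\|f\|_1\le C$, and by (12) each Fourier coefficient of $f(t)$ tends to zero uniformly in $t$. Thus $\|P*f\|_1\to0$ for every vector-valued trigonometric polynomial $P$, and so

$$
\limsup_n\|G*f\|_1\le C\|G-P\|_{L^1}.
$$

Trigonometric polynomials are dense in $L^1$, so $\|G*f\|_1\to0$. Hence $\|E_n\|_1\to0$.

*The density.* By (11), $\|\Phi_j\|_p\le\|\Phi_j\|_1^{1/p}\|\Phi_j\|_\infty^{1-1/p}\le Cr_n^{-(d-d/p)}$. By (6),

$$
\Big|\int\vartheta\Big|\le\|\vartheta\|_p\le Cr_n^{\,\gamma-(d-d/p)}\to0.
$$

Hence $\|\psi_n\|_p\to0$.

*The flux.* We have

$$
\psi_nU=\sum_j\frac{c_j}{v_n}\,a_j\Phi_j+F-U\int\vartheta.
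$$

The last two terms tend to zero in $C_tL^1$. In the sum, $|c_j|/v_n\to1$ by (10), and (12) with $\zeta=|a_j(t)|$ gives $\|a_j\Phi_j\|_1\le\|a\|_1+C/n$. Hence $\limsup_n\|\psi_nU\|_1\le d\|a\|_1$. ∎

## 4. Proof of Theorem B

After changing $B$ on a null set, we may assume that all its paths start at $0$ and are $\alpha$-Hölder on $[0,1]$. We apply Section 3 with $b=B(\omega)$, so that $U$ and $L$ are now random.

**Step 1: the iteration.** We construct adapted processes $\sigma_k$ and $R_k$, with realisations in $C^1([0,1]\times\mathbb T^d)$ and $C_tL^1$ respectively, such that

$$
L\sigma_k=\operatorname{div}R_k,\qquad \sigma_k(0)=0,\qquad R_k(0)=0. \tag{14}
$$

Start with

$$
\sigma_1=t^2\cos(2\pi x_1),\qquad R_1=\frac t\pi\sin(2\pi x_1)\,e_1+\sigma_1U.
$$

Given $\sigma_k$ and $R_k$, extend $R_k$ by zero to $t<0$. Let $a$ be its convolution with a nonnegative space-time mollifier supported in $\{0<t<\varepsilon,\ |x|<\varepsilon\}$. Then $a$ is smooth, vanishes for $t\le0$, and satisfies $\|a\|_1\le\|R_k\|_1$. It is adapted, together with its derivatives, because the mollifier uses only the past. For every $\omega$ we have $\|R_k-a\|_1\to0$ as $\varepsilon\to0$.

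Let $\psi_n,E_n$ be given by Proposition 2 for this $a$. They are adapted by (iii). Convergence for every $\omega$ implies convergence in probability. We can therefore choose first a *deterministic* $\varepsilon$, and then by (i) a *deterministic* $n$ with $d(2nr_n)^d\le2^{-k-1}$, such that with probability at least $1-2^{-k}$,

$$
\|R_k-a\|_1+\|E_n\|_1\le2^{-k},\qquad \|\psi_n\|_p\le2^{-k},\qquad \|\psi_nU\|_1\le d\|R_k\|_1+2^{-k}. \tag{15}
$$

Set

$$
\sigma_{k+1}=\sigma_k-\psi_n,\qquad R_{k+1}=R_k-a-E_n.
$$

These processes are adapted and satisfy (14) for every $\omega$.

**Step 2: convergence.** By the Borel–Cantelli lemma, almost surely (15) holds for all large $k$. On this event $\|R_{k+1}\|_1\le2^{-k}$ for all large $k$, and hence

$$
\sum_k\big(\|\sigma_{k+1}-\sigma_k\|_p+\|(\sigma_{k+1}-\sigma_k)U\|_1\big)<\infty.
$$

So $\sigma_k$ converges to some $\sigma$ in $C_tL^p$, and $\sigma_kU$ converges in $C_tL^1$. The second limit is $\sigma U$, because for each $t$ a subsequence of $\sigma_k(t)$ converges to $\sigma(t)$ almost everywhere.

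Set $\sigma=0$ on the exceptional null set. Then $\sigma$ and $\sigma U$ are adapted. Testing (14), integrating in time and letting $k\to\infty$ gives

$$
\langle\sigma(t),\phi\rangle=\int_0^t\langle\sigma U,\nabla\phi\rangle\,ds\qquad\text{for all }t\in[0,1],\ \phi\in C^\infty(\mathbb T^d). \tag{16}
$$

**Step 3: the limit is nonzero.** Fix $\omega$ in the event of Step 2, and fix $t\in(0,1]$. By (ii), all the functions $\sigma_k(t)-\sigma_1(t)$ are constant outside a single set of measure at most $\sum_{k\ge1}2^{-k-1}=\frac12$. Therefore

$$
\sigma(t,x)=t^2\cos(2\pi x_1)+\text{const}
$$

for almost every $x$ in a set of measure at least $\frac12$. The level sets of $\cos(2\pi x_1)$ have measure zero, so $\sigma(t)\ne0$.

**Step 4: return to the original frame.** Define $\rho(t,x)=\sigma(t,x-B_t)$, so that $(\rho u)(t,x)=(\sigma U)(t,x-B_t)$. Translations act continuously and isometrically on $L^p$ and $L^1$. Hence $\rho$ and $\rho u$ are adapted, with paths in $C_tL^p$ and $C_tL^1$ respectively. Moreover $\rho(0)=0$, and almost surely $\rho(t)\ne0$ for all $t\in(0,1]$.

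To prove (2), first take $\phi(x)=e^{2\pi i\xi\cdot x}$ with $\xi\in\mathbb Z^d$. Then

$$
\langle\rho(t),\phi\rangle=\phi(B_t)\langle\sigma(t),\phi\rangle,\qquad
\langle(\rho u)(t),\nabla\phi\rangle=\phi(B_t)\langle(\sigma U)(t),\nabla\phi\rangle.
$$

By (16), $\langle\sigma(t),\phi\rangle$ is an adapted $C^1$ process. By Itô's formula, $d\phi(B)=\phi(B)(2\pi i\,\xi\cdot dB-2\pi^2|\xi|^2dt)$. The product rule gives

$$
d\langle\rho,\phi\rangle=\langle\rho u,\nabla\phi\rangle\,dt+\langle\rho,\phi\rangle\big(2\pi i\,\xi\cdot dB-2\pi^2|\xi|^2\,dt\big),
$$

which is (2) for this $\phi$.

A general smooth $\phi$ is the $C^2$ limit of its Fourier partial sums. Along these sums, the left side of (2) and all the integrands converge uniformly in $t$, almost surely. In particular the stochastic integrals converge uniformly in probability. So (2) holds for $\phi$. This proves Theorem B, and with it Theorem A. ∎

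## 5. Complements

The following two additions are not needed for Theorems A and B.

**Diffusion.** Both theorems hold, with the same drift, if $\nu\Delta\rho\,dt$ is added to the right side of (1), for any $\nu>0$. This recovers [MS, Theorem 1.4].

To see this, replace $L$ by $L-\nu\Delta$, $R_1$ by $R_1-\nu\nabla\sigma_1$, and $E_n$ by $E_n-\nu\nabla\vartheta$. Since $\|\nabla\Phi_j\|_1\le C/r_n$,

$$
\|\nabla\vartheta\|_1\le\frac{C}{v_nr_n}=Cr_n^{\gamma-1}\to0.
$$

So Proposition 2 still holds. Section 4 is unchanged, apart from the extra terms $\nu\int_0^t\langle\sigma,\Delta\phi\rangle\,ds$ in (16) and $\nu\int_0^t\langle\rho,\Delta\phi\rangle\,ds$ in (2).

**Moments.** In Theorem B one can arrange that $\|\rho\|_p+\|\rho u\|_1\in L^m(\Omega)$ for every $m<\infty$.

Let $K=1+[B]_{C^\alpha([0,1])}$, which has finite moments of every order. For all $n>d$ we have $|\dot b_n|\le Kv_n$ and $|w_n|\le Cv_n$. Together with the bounds on the two sums in Lemma 1, this gives $\|(U-c_j)\Phi_j\|_1\le CKv_n$. The formulas in Proposition 2 then yield

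$$
\|E_n\|_1+\|\psi_n\|_p+\|\psi_nU\|_1\le CK\|a\|_{C^1([0,1]\times\mathbb T^d)}\le C_\varepsilon K\|R_k\|_1,
$$

with deterministic constants independent of $n$. Since $\|R_1\|_1$ is bounded, induction shows that each $\|R_k\|_1$ has finite moments of every order.

By dominated convergence, we may therefore also require in Step 1 that each of

$$
\|R_k-a\|_1+\|E_n\|_1,\qquad \|\psi_n\|_p,\qquad \big(\|\psi_nU\|_1-d\|R_k\|_1\big)_+
$$

has $L^k(\Omega)$ norm at most $2^{-k}$. The series in Step 2 then converges in every $L^m(\Omega)$ with $m<\infty$.

## References

[BCD] E. Bruè, M. Colombo, C. De Lellis, *Positive solutions of transport equations and classical nonuniqueness of characteristic curves*, Arch. Ration. Mech. Anal. 240 (2021), 1055–1090.

[BCK] E. Bruè, M. Colombo, A. Kumar, *Sharp nonuniqueness in the transport equation with Sobolev velocity field*, J. Eur. Math. Soc. (2026); arXiv:2405.01670.

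[BFGM] L. Beck, F. Flandoli, M. Gubinelli, M. Maurelli, *Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness*, Electron. J. Probab. 24 (2019), Paper No. 136.

[CDZ] W. Chen, Z. Dong, X. Zhu, *Sharp non-uniqueness of solutions to stochastic Navier–Stokes equations*, arXiv:2208.08321.

[FGP] F. Flandoli, M. Gubinelli, E. Priola, *Well-posedness of the transport equation by stochastic perturbation*, Invent. Math. 180 (2010), 1–53.

[HR] E. Hess-Childs, K. Rowan, *Sharp pathwise nonuniqueness for additive SDEs*, arXiv:2604.23883.

[K] A. Kumar, *Nonuniqueness of trajectories on a set of full measure for Sobolev vector fields*, Arch. Ration. Mech. Anal. 248 (2024); arXiv:2301.05185.

[KY] U. Koley, K. Yamazaki, *Non-uniqueness in law of transport-diffusion equation forced by random noise*, arXiv:2203.13456.

[LR] H. Lü, M. Röckner, *Sharp non-uniqueness in law for stochastic differential equations on the whole space*, arXiv:2510.08248.

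[MS] S. Modena, A. Schenke, *Local nonuniqueness for stochastic transport equations with deterministic drift*, arXiv:2306.08758.

[MSa] S. Modena, G. Sattig, *Convex integration solutions to the transport equation with full dimensional concentration*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 37 (2020), 1075–1108.

[MSz] S. Modena, L. Székelyhidi Jr., *Non-uniqueness for the transport equation with Sobolev vector fields*, Ann. PDE 4 (2018), Paper No. 18.
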